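\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\newcommand{\cEnd}{\mathcal{E}nd}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_p}
\newcommand{\Zet}{Z^{s,r,d}_{\textup{\'et}}}

\title[Components of the decomposition strata]{Components and dimensions of the decomposition strata of stable vector bundles}
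\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stable vector bundles on a smooth projective curve of genus at least $2$ can be sorted by the way they decompose on an \'etale Galois cover. For every such cover and in every characteristic $p\geq 0$, we classify the irreducible components of the resulting strata and compute their dimensions. We do the same for Weissmann's prime to $p$ strata.

For $p>0$ we then allow all \'etale covers at once. We compute the dimension of the closure of each stratum over any algebraically closed field other than $\Fbar$.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth projective curve of genus $g_C\geq 2$ over an algebraically closed field $k$ of characteristic $p\geq 0$. Fix $r\geq 2$ and $d\in\mathbb{Z}$. On an \'etale Galois cover $\pi:D\to C$, a stable bundle of rank $r$ and degree $d$ takes the form $\bigoplus_{i=1}^nW_i^{\oplus e}$. Here the $W_i$ are stable, pairwise non-isomorphic, and of a common rank $m$, called the \emph{decomposition type}.

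Weissmann \cite{strat} introduced the strata $Z^{s,r,d}(m,\pi)$ and $Z^{s,r,d}(n,e,\pi)$ of the moduli space $M^{s,r,d}_C$ on which $m$, respectively $(n,e)$, is fixed. In \cite[Theorem 2.6]{strat} he proved
\[
\dim Z^{s,r,d}(n,e,\pi)\leq nm^2(g_C-1)+1,\qquad \dim Z^{s,r,d}(m,\pi)\leq rm(g_C-1)+1 .
\]
The stratification has since been extended to Higgs bundles by Patel and Weissmann \cite{pw}. In this paper we replace the estimates by a classification of components.

A \emph{datum} of a finite group $G$ is a subgroup $H$ together with an irreducible projective representation $\rho:H\to\PGL_e(k)$, taken up to conjugation. Its \emph{index} is $n=[G:H]$ and its \emph{dimension} is $e$. It is \emph{primitive} if $\rho$ is not induced from a proper subgroup of $H$. If $G$ is the Galois group of $\pi$, then $\rho$ defines a projective bundle on $D/H$, which has a degree $\delta(\rho)\in\mathbb{Z}/e$. We call the datum \emph{$m$-admissible} if
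\[
mne=r\qquad\text{and}\qquad m\,\delta(\rho)\equiv d \pmod e .
\]

\begin{thmx}[Theorem \ref{theorem-cover}]\label{thmx-cover}
Let $\pi:D\to C$ be an \'etale Galois cover of any degree with group $G$. Let $m\mid r$.
\begin{itemize}
\item For $mne=r$, the connected components of $Z^{s,r,d}(n,e,\pi)$ correspond bijectively to the $m$-admissible data of index $n$. Each is irreducible of dimension $nm^2(g_C-1)+1$.
\item The irreducible components of $Z^{s,r,d}(m,\pi)$ correspond bijectively to the primitive $m$-admissible data. A datum of index $n$ gives a component of dimension $nm^2(g_C-1)+1$.
\item The bound $rm(g_C-1)+1$ is attained iff $G$ has a subgroup of index $\frac rm$.
\end{itemize}
\end{thmx}

The proof applies Clifford's method \cite{clifford} to vector bundles. Direct images along cyclic covers were used in a similar way by Narasimhan and Ramanan \cite{nr}. Twisted equivariant bundles appear in the generalization of their work by Barajas and Garc\'ia-Prada \cite{bg}.

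All sufficiently large Galois covers of degree prime to $p$ define the same strata $Z^{s,r,d}(m)$. By \cite[Theorem 4.4]{strat}, these have dimension $rm(g_C-1)+1$ if $p\nmid\frac rm$; in the remaining case only an upper bound is given there. By \cite[Theorem 5.2]{strat}, the stratum $Z^{s,r,0}(1)$ contains the closure of the prime to $p$ trivializable stable bundles. Write $\Pi_C$ for the maximal prime to $p$ quotient of the \'etale fundamental group.

\begin{thmx}[Theorems \ref{theorem-prime-to-p} and \ref{theorem-equidimensional}]\label{thmx-prime-to-p}
Let $m\mid r$.
\begin{itemize}
\item $Z^{s,r,d}(m)$ is empty iff $p\mid\frac rm$.
\item Its irreducible components correspond bijectively to the primitive $m$-admissible data of $\Pi_C$. A datum of index $n$ gives a component of dimension $nm^2(g_C-1)+1$.
\item Let $p\neq 2,3$ and $p\nmid \frac rm$. Then $Z^{s,r,d}(m)$ is equidimensional iff every prime factor of $\frac rm$ divides $m$ and does not divide $d$.
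\item $Z^{s,r,0}(1)$ is equal to the closure in $M^{s,r,0}_C$ of the prime to $p$ trivializable stable bundles.
\end{itemize}
\end{thmx}

Finally, we remove the restriction on the degree of the covers. Let $p>0$, and write $e_p$ for the largest power of $p$ dividing $e$. Let $\Zet(m)$ be the set of stable bundles whose smallest decomposition type, over \emph{all} \'etale Galois covers, is $m$. These sets need not be constructible, so we study their closures. Ducrohet and Mehta showed that \'etale trivializable bundles are dense in degree $0$, see \cite[Corollary 5.1]{dm}. This gives the case $m=1$, $d=0$ of the following formula.

\begin{thmx}[Theorem \ref{theorem-etale}]\label{thmx-etale}
Let $p>0$ and $m\mid r$. Assume that $k\neq\Fbar$ or $m=1$. Then
\[
\dim\overline{\Zet(m)}=\max_{(n,e)}\ n(m^2+e^2-1)(g_C-1)+1 .
\]
The maximum is over all $(n,e)$ such that $mne=r$, the curve $C$ has a connected \'etale cover of degree $n$, and $\gcd(e,me_p)\mid d$. The stratum is empty iff there is no such pair.
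\end{thmx}

For example, if $C$ has positive $p$-rank and $d=0$, then the dimension is
\[
\max\Big\{rm,\ m^2+\frac{r^2}{m^2}-1\Big\}(g_C-1)+1 .
\]
So in this situation, for $m<r$, the value $rm(g_C-1)+1$ survives the passage to all covers exactly when $m^3>r$. For $k=\Fbar$ and $m\geq2$ we prove only the upper bound in Theorem \ref{thmx-etale}. Over every $k$ of characteristic $p>0$, we show that the bundles which are stable on all \'etale covers contain a dense open subset of $M^{s,r,d}_C$ iff $r_p\nmid d$, see Corollary \ref{corollary-open}.

Section 2 attaches a datum to each stable bundle and proves Theorem \ref{thmx-cover}. Section 3 passes to the prime to $p$ strata and constructs components of non-maximal dimension. Section 4 treats all covers in positive characteristic.

\subsection*{Notation}
Curves are smooth, projective, connected and of genus at least $2$. A \emph{cover} is a finite \'etale morphism of curves. The pullback of $V$ to $Y$ is written $V_{\mid Y}$. If $p=0$, then every positive integer counts as prime to $p$.

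The moduli space $M^{ss,r,d}_X$ of semistable bundles on a curve $X$ is an irreducible projective variety of dimension $r^2(g_X-1)+1$. The stable bundles form a smooth dense open subset $M^{s,r,d}_X$. Subsets of moduli spaces are sets of $k$-points. We use the formula $g_Y-1=n(g_X-1)$ for a cover $Y\to X$ of degree $n$ without comment.

\section{Stratifying by projective representations}

In this section we refine the decomposition type to a datum, parametrize the bundles with a given datum, and determine the closure relations. We rely on the following known facts.

\begin{lemma}[{\cite[Lemmas 2.1, 2.2, 3.1, 3.2]{strat}, \cite[Theorem 4.2]{fun}}]\label{lemma-basic}
Let $f:Y\to X$ be a cover.
\begin{enumerate}[(i)]
\item Both $f^*$ and $f_*$ preserve semistability, and $f_*$ preserves the degree. If $f^*V$ is (semi)stable, then so is $V$.
\item Both $f^*$ and $f_*$ induce finite morphisms of moduli spaces of semistable bundles.
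\item If $f$ is Galois and $V$ is stable, then $f^*V$ is polystable. The Galois group permutes its isotypic components transitively.
\end{enumerate}
\end{lemma}

Fix a Galois cover $\pi:D\to C$ with group $G$. For a subgroup $H$ put $C_H:=D/H$, and let $f_H:C_H\to C$ be the induced cover. Bundles on $C_H$ are the same as $H$-equivariant bundles on $D$. In these terms $f_{H*}$ is induction:
\[
(f_{H*}V')_{\mid D}=\bigoplus_{\sigma\in G/H}\sigma_*(V'_{\mid D}).
\]

\subsection{The datum of a stable bundle}

Let $c$ be a $2$-cocycle of $H$ with values in $k^*$. A \emph{$c$-action} on a bundle $W$ on $D$ is a family of automorphisms $w_\sigma$ of $W$ covering the $\sigma\in H$, such that $w_\sigma w_{\sigma'}=c(\sigma,\sigma')w_{\sigma\sigma'}$. A simple bundle whose isomorphism class is $H$-invariant has a $c$-action for some $c$. The next lemma is a version of \cite[Lemma 4.3]{fun}.

\begin{lemma}\label{lemma-tsen}
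For every $c$ there is a line bundle on $D$ with a $c$-action.
\end{lemma}

\begin{proof}
Tsen's theorem gives $H^2(H,k(D)^*)=0$. So we can write $c(\sigma,\sigma')=b_\sigma\,\sigma(b_{\sigma'})\,b_{\sigma\sigma'}^{-1}$ with $b_\sigma\in k(D)^*$. The maps $u\mapsto b_\sigma\sigma(u)$ define a $c$-action on the invertible subsheaf $\sum_\sigma b_\sigma\cO_D$ of $k(D)$.
\end{proof}

Let $\rho:H\to\PGL(Q)$ be a projective representation of dimension $e$. Choose lifts $\tilde\rho(\sigma)\in\GL(Q)$, with cocycle $c$, and a line bundle $L$ with a $c^{-1}$-action. Then $L\otimes Q$ is $H$-equivariant and descends to a bundle $F$ on $C_H$. We say that $F$ is \emph{associated with $\rho$}. Its projectivization is $(D\times\mathbb{P}(Q))/H$. The bundles associated with $\rho$ are exactly the twists of $F$ by line bundles, so
\[
\delta(\rho):=\deg F \bmod e
\]
is well defined.

\begin{definition}
A \emph{datum} $\tau=(H,\rho)$ consists of a subgroup $H\subseteq G$ and an irreducible $\rho:H\to\PGL(Q)$, up to conjugation in $G$ and isomorphisms of $Q$.

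We say that $\tau$ is \emph{induced} from $\tau'=(H',\rho')$ if, for suitable representatives, $H'\subseteq H$ and
\[
Q=\bigoplus_{\sigma\in H/H'}\rho(\sigma)Q'
\]
for an $H'$-invariant subspace $Q'$ on which $H'$ acts by $\rho'$. We call $\tau$ \emph{primitive} if it is induced only from itself. Admissibility was defined in the introduction.
\end{definition}

There are only finitely many data. Indeed, $H^2(H,k^*)$ is finite, and a twisted group algebra has finitely many simple modules.

Let $V\in Z^{s,r,d}(m,\pi)$. Choose a stable summand $W$ of $V_{\mid D}$. Let $H$ be the stabilizer of its isomorphism class and put $Q:=\Hom(W,V_{\mid D})$. The isotypic component $W\otimes Q\subseteq V_{\mid D}$ is preserved by $H$. Choose automorphisms $w_\sigma$ of $W$ covering the $\sigma\in H$. Since $W$ is simple, $\sigma$ acts on $W\otimes Q$ as $w_\sigma\otimes\tilde\rho(\sigma)$. The $\tilde\rho(\sigma)$ define a projective representation $\rho$ that does not depend on the $w_\sigma$.

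\begin{lemma}\label{lemma-datum}
The pair $\tau(V):=(H,\rho)$ is an $m$-admissible datum and depends only on $V$. Its index and dimension are the numbers $n$ and $e$ in the decomposition of $V_{\mid D}$. Let $F$ be associated with $\rho$, with $F_{\mid D}=L\otimes Q$. Then
\[
V\cong f_{H*}(E\otimes F)
\]
for a stable bundle $E$ on $C_H$ such that $E_{\mid D}\otimes L\cong W$.
\end{lemma}

\begin{proof}
If $\tilde\rho$ has cocycle $c$, then the $w_\sigma$ form a $c^{-1}$-action. Hence $W\otimes L^{-1}$ descends to a stable bundle $E$ on $C_H$, and $W\otimes Q$ descends to $E\otimes F$. By Lemma \ref{lemma-basic} (iii), we have $V_{\mid D}=\bigoplus_{G/H}\sigma_*(W\otimes Q)$. This gives the formula for $V$ and the values of $n$ and $e$. It also shows that another choice of $W$ gives a conjugate pair.

A proper non-zero invariant subspace of $Q$ would give a proper subbundle of $V$ of the same slope. So $\rho$ is irreducible. Finally, $d=e\deg E+m\deg F$ shows admissibility.
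\end{proof}

\subsection{Irreducible components}

For an $m$-admissible datum $\tau=(H,\rho)$ of index $n$ and dimension $e$, put
\[
Z_\tau:=\{V\in Z^{s,r,d}(m,\pi)\mid \tau(V)=\tau\}.
\]
Choose $F$ and $L$ as above. Then $a:=(d-m\deg F)/e$ is an integer. For $E\in M^{ss,m,a}_{C_H}$ write $W_E:=E_{\mid D}\otimes L$. We have
\begin{equation}\label{equation-pullback}
\big(f_{H*}(E\otimes F)\big)_{\mid D}=\bigoplus_{\sigma\in G/H}\sigma_*(W_E\otimes Q).
\end{equation}
This bundle is semistable, so we obtain a morphism
\[
\Phi_\tau:M^{ss,m,a}_{C_H}\to M^{ss,r,d}_C,\qquad E\mapsto f_{H*}(E\otimes F).
\]
Its image does not depend on the choice of $F$. Let $U_\tau$ be the open set of all $E$ such that $W_E$ is stable and $\sigma_*W_E\ncong W_E$ for every $\sigma\in G\setminus H$.

\begin{lemma}\label{lemma-family}
We have the following:
\begin{enumerate}[(i)]
\item $\Phi_\tau$ is finite.
\item $U_\tau$ is non-empty.
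\item $Z_\tau=\Phi_\tau(U_\tau)$.
\end{enumerate}
In particular, $Z_\tau$ is irreducible of dimension $nm^2(g_C-1)+1$, and its closure in $M^{ss,r,d}_C$ is $\im\Phi_\tau$.
\end{lemma}

\begin{proof}
(i): By \eqref{equation-pullback}, the point $\Phi_\tau(E)$ leaves finitely many possibilities for the Jordan--H\"older factors of $W_E$. The morphism $E\mapsto W_E$ is finite by Lemma \ref{lemma-basic} (ii). So $\Phi_\tau$ is quasi-finite and proper.

(ii): Apply Lemma \ref{lemma-datum} to the cover $D\to C_H$. The stable $E$ whose pullback is not stable lie in the images of finitely many varieties of dimension $n'm'^2(g_{C_H}-1)+1$, where $n'm'\leq m$ and $m'<m$. Thus $W_E$ is stable for general $E$.

Let $\sigma\notin H$ and $K:=\langle H,\sigma\rangle$. Suppose that $W_E$ is stable and $\sigma_*W_E\cong W_E$. Then $W_E$ has a $c$-action of $K$, where $c$ belongs to a fixed finite set of representatives of $H^2(K,k^*)$. Fix for each such $c$ a line bundle $L_c$ as in Lemma \ref{lemma-tsen}. Then $W_E\otimes L_c^{-1}$ descends to a stable bundle on $C_K$, whose degree is determined by $c$. As $E\mapsto W_E$ is finite, these $E$ form a set of dimension at most
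\[
m^2(g_{C_K}-1)+1<m^2(g_{C_H}-1)+1 .
\]

(iii): Lemma \ref{lemma-datum} gives $Z_\tau\subseteq\Phi_\tau(U_\tau)$. Conversely, let $E\in U_\tau$ and $V:=f_{H*}(E\otimes F)$. Then \eqref{equation-pullback} is the isotypic decomposition of a polystable bundle. A non-zero subbundle of $V$ of the same slope therefore pulls back to $\bigoplus_{G/H}\sigma_*(W_E\otimes Q_1)$ for a non-zero $H$-invariant subspace $Q_1\subseteq Q$. Irreducibility forces $Q_1=Q$. So $V$ is stable, and \eqref{equation-pullback} shows $\tau(V)=\tau$.
\end{proof}

\begin{lemma}\label{lemma-closure}
Let $\tau=(H,\rho)$ be $m$-admissible and let $\tau'=(H',\rho')$ be a datum.
\begin{enumerate}[(i)]
\item If $\tau$ is induced from $\tau'$, then $\tau'$ is $m$-admissible and $\im\Phi_\tau\subseteq\im\Phi_{\tau'}$.
\item If $\tau'$ is $m$-admissible and $Z_\tau$ meets $\im\Phi_{\tau'}$, then $\tau$ is induced from $\tau'$.
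\end{enumerate}
\end{lemma}

\begin{proof}
(i): The subbundle $L\otimes Q'\subseteq L\otimes Q$ descends to a bundle $F'$ on $C_{H'}$ associated with $\rho'$. We have $F\cong h_*F'$ for the cover $h:C_{H'}\to C_H$. The projection formula gives
\[
f_{H*}(E\otimes F)\cong f_{H'*}(h^*E\otimes F').
\]
Comparing ranks and degrees shows that $\tau'$ is $m$-admissible, and the inclusion follows.

(ii): Let $V\in Z_\tau\cap\im\Phi_{\tau'}$. As $V$ is stable, it is isomorphic to some $f_{H'*}(E'\otimes F')$. Hence $V_{\mid D}=\bigoplus_{G/H'}\sigma_*(W_{E'}\otimes Q')$. The summand $W_{E'}$ has rank $m$, and $V_{\mid D}$ is a direct sum of stable bundles of rank $m$. So $W_{E'}$ is stable, and we may use it to compute $\tau(V)=(H,\rho)$. Then $H'\subseteq H$, and the isotypic component of $W_{E'}$ is $\bigoplus_{H/H'}\sigma_*(W_{E'}\otimes Q')$. Applying $\Hom(W_{E'},-)$ gives $Q=\bigoplus_{H/H'}\rho(\sigma)Q'$.
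\end{proof}

\begin{theorem}\label{theorem-cover}
Let $\pi:D\to C$ be a Galois cover with group $G$ and let $m\mid r$. Then $Z^{s,r,d}(m,\pi)$ is the disjoint union of the $Z_\tau$ for $m$-admissible $\tau$. If $\tau$ has index $n$, then $Z_\tau$ is irreducible of dimension $nm^2(g_C-1)+1$. Moreover:
\begin{enumerate}[(i)]
\item The closure of $Z_{\tau'}$ in $Z^{s,r,d}(m,\pi)$ is the union of the $Z_\tau$ for which $\tau$ is $m$-admissible and induced from $\tau'$.
\item For $mne=r$, the $Z_\tau$ of index $n$ are the connected components of $Z^{s,r,d}(n,e,\pi)$.
\item The closures of the $Z_\tau$ with $\tau$ primitive are the distinct irreducible components of $Z^{s,r,d}(m,\pi)$.
\item $\dim Z^{s,r,d}(m,\pi)=rm(g_C-1)+1$ iff $G$ has a subgroup of index $\frac rm$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertions and (i) follow from Lemmas \ref{lemma-datum}, \ref{lemma-family} and \ref{lemma-closure}.

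(ii): A datum that is induced from one of the same index is equal to it. So the finitely many $Z_\tau$ of index $n$ are closed in their union.

(iii): By Lemma \ref{lemma-closure}, $Z_\tau$ lies in the closure of a different $Z_{\tau'}$ iff $\tau$ is not primitive.

(iv): An $m$-admissible datum of index $\frac rm$ has $e=1$. For $e=1$ the representation is trivial and the congruence is automatic.
\end{proof}

\section{Components of the prime to p strata}

We now let the cover vary among those of degree prime to $p$. By \cite[Lemma 4.2]{strat} there is a prime to $p$ Galois cover $C_{r,split}\to C$ with the following property: the stratum $Z^{s,r,d}(m,\pi)$ is the same for all prime to $p$ Galois covers $\pi$ dominating it. This stratum is $Z^{s,r,d}(m)$. We first classify its components and then decide when they all have the same dimension.

\subsection{The classification}

A \emph{datum of $\Pi_C$} is a pair $\tau=(H,\rho)$ as before, where now $H$ and $\ker\rho$ are open in $\Pi_C$. Let $\ker\tau$ be the intersection of the conjugates of $\ker\rho$. Then $\tau$ comes from a finite quotient $\Pi_C/N$ iff $N\subseteq\ker\tau$. The associated bundles, admissibility and $\Phi_\tau$ do not depend on $N$. Neither does primitivity: a subgroup from which $\rho$ is induced is the stabilizer of a subspace, so it contains $\ker\rho$.

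\begin{theorem}\label{theorem-prime-to-p}
Let $m\mid r$. Then we have the following:
\begin{enumerate}[(i)]
\item The map $\tau\mapsto Z^{s,r,d}(m)\cap\im\Phi_\tau$ is a bijection from the primitive $m$-admissible data of $\Pi_C$ to the irreducible components of $Z^{s,r,d}(m)$. A datum of index $n$ gives a component of dimension $nm^2(g_C-1)+1$.
\item If $p\mid\frac rm$, then $Z^{s,r,d}(m)$ is empty. Otherwise it has dimension $rm(g_C-1)+1$. Its components of this dimension correspond to the conjugacy classes of open subgroups of index $\frac rm$ in $\Pi_C$.
\item The stable bundles that become trivial on a prime to $p$ Galois cover have closure $Z^{s,r,0}(1)$ in $M^{s,r,0}_C$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i): Any finitely many data of $\Pi_C$ come from the group of a single prime to $p$ Galois cover dominating $C_{r,split}$. Apply Theorem \ref{theorem-cover} to these covers.

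(ii): Let $(H,\rho)$ be a datum of a finite group of order prime to $p$. Its index $n$ is prime to $p$. Take an endomorphism of $Q$ of trace $1$ and average it over the conjugation action of $H$. By Schur's lemma the result is a scalar, and its trace is still $1$. Hence $p\nmid e$. So $m$-admissible data exist only if $p\nmid ne=\frac rm$.

If $p\nmid\frac rm$, then a cyclic cover of degree $\frac rm$ gives a datum with $e=1$. The rest follows from (i).

(iii): The stratum is closed and contains these bundles, see \cite[Theorem 5.2 (i)]{strat}. Conversely, let $\tau=(H,\rho)$ be $1$-admissible for $d=0$, and regard it as a datum for a cover $D$ as in (i). Then $\delta(\rho)=0$, so we can choose $F$ with trivial determinant. Thus $L^{\otimes e}$ is trivial, and $p\nmid e$ by the proof of (ii).

The line bundles $E$ of finite order prime to $p$ are dense in $U_\tau\subseteq\Pic^0_{C_H}$. For such $E$, the bundle \eqref{equation-pullback} is a direct sum of line bundles of finite order prime to $p$. So $\Phi_\tau(E)$ becomes trivial on a prime to $p$ Galois cover, and these bundles are dense in $Z_\tau$.
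\end{proof}

The classification also identifies the smallest cover that can replace $C_{r,split}$ in degree $d$.

\begin{corollary}
Let $N_{r,d}\subseteq \Pi_C$ be the intersection of the $\ker\tau$, taken over all $m\mid r$ and all primitive $m$-admissible $\tau$. Then $N_{r,d}$ is open. The Galois cover $\pi$ with group $\Pi_C/N$ satisfies $Z^{s,r,d}(m,\pi)=Z^{s,r,d}(m)$ for all $m\mid r$ iff $N\subseteq N_{r,d}$.
\end{corollary}

\begin{proof}
There are finitely many such $\tau$ by Theorem \ref{theorem-prime-to-p} (i), so $N_{r,d}$ is open. If the strata agree, then counting components shows that every such $\tau$ comes from $\Pi_C/N$.

Conversely, let $N\subseteq N_{r,d}$ and $V\in Z^{s,r,d}(m)$. Then $V\in\im\Phi_\tau$ for an $m$-admissible datum $\tau$ of $\Pi_C/N$. By \eqref{equation-pullback}, the type of $V$ with respect to $\pi$ is at most $m$. It is at least $m$, because the type can only drop on larger covers.
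\end{proof}

\subsection{Components of smaller dimension}

To construct admissible data we need control over $\delta(\rho)$. For a curve $X$, the group $\Pi_X$ is the prime to $p$ completion of
\[
\Big\langle a_1,b_1,\dots,a_{g_X},b_{g_X}\ \Big|\ \prod_i[a_i,b_i]\Big\rangle ,
\]
see \cite[Expos\'e X]{sga}. Let $p\nmid e$ and let $\rho:\Pi_X\to\PGL_e(k)$ have open kernel. Choose lifts $A_i,B_i$ of $\rho(a_i),\rho(b_i)$ and put $\kappa(\rho):=\prod_i[A_i,B_i]\in\mu_e(k)$. When we define such a $\rho$, generators that are not mentioned are sent to $1$.

\begin{lemma}\label{lemma-kappa}
If $\kappa$ takes every value in $\mu_e(k)$ on a set of such representations, then $\delta$ takes every value in $\mathbb{Z}/e$ on that set.
\end{lemma}

\begin{proof}
The pullback of $\SL_e(k)\to\PGL_e(k)$ along $\rho$ is a central extension of $\Pi_X$. Its class in $H^2(\Pi_X,\mu_e)$ determines $\kappa(\rho)$. The map
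\[
H^2(\Pi_X,\mu_e)\to H^2_{\text{\'et}}(X,\mu_e)=\mathbb{Z}/e
\]
is injective by the Hochschild--Serre spectral sequence, since every $\mu_e$-torsor on the maximal prime to $p$ pro-cover is trivial. It sends our class to the obstruction to lifting the projective bundle of $\rho$ to an $\SL_e$-torsor. Up to a fixed sign this is $\delta(\rho)$. So different values of $\kappa$ give different values of $\delta$.
\end{proof}

\begin{lemma}\label{lemma-primitive}
Let $p\neq2,3$, let $\ell\neq p$ be a prime, and let $\delta\in\mathbb{Z}/\ell$. Then there is a primitive irreducible $\rho:\Pi_X\to\PGL_\ell(k)$ with open kernel and $\delta(\rho)=\delta$.
\end{lemma}

\begin{proof}
We use an irreducible projective representation of dimension $\ell$ of a finite group $\Gamma$ that has order prime to $p$ and no subgroup of index $\ell$. Such a representation is primitive. By Lemma \ref{lemma-kappa}, it suffices to find surjections $\Pi_X\to\Gamma$ with all values of $\kappa$.

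For $\ell=2$ take $\Gamma=A_4\subseteq\PGL_2(k)$. Lifts of two distinct involutions $u,v\in\Gamma$ anticommute. Send $a_1$ to an element of order $3$, send $a_2$ to $u$, and send $b_2$ to $1$ or to $v$. This gives $\kappa=1$ and $\kappa=-1$.

Let $\ell$ be odd. Equip $A:=\mathbb{F}_\ell^2$ with a symplectic form and fix an isomorphism $\psi:\mathbb{F}_\ell\to\mu_\ell(k)$. The algebra with basis $T(u)$, $u\in A$, and product
\[
T(u)T(v)=\psi(\langle u,v\rangle)T(u+v)
\]
is the algebra of $\ell\times\ell$ matrices, and $\SL_2(\mathbb{F}_\ell)$ acts on it by automorphisms. This gives the irreducible Heisenberg--Weil representation $A\rtimes\SL_2(\mathbb{F}_\ell)\to\PGL_\ell(k)$.

Quaternion algebras over $\mathbb{F}_\ell$ split, so there are $x,y\in\SL_2(\mathbb{F}_\ell)$ with $x^2=y^2=-1$ and $xy=-yx$. They generate a group $Q_8$ of order $8$ that acts irreducibly on $A$. Put $\Gamma:=A\rtimes Q_8$. A subgroup that surjects onto $Q_8$ and meets $A$ non-trivially is all of $\Gamma$. In particular, $\Gamma$ has no subgroup of index $\ell$.

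Let $0\neq w\in A$. The assignment $a_1\mapsto x$, $a_2\mapsto wy$ has $\kappa=1$. It is surjective because $(wy)^2x^{-2}=w+y(w)$ is a non-zero element of $A$.

Next put $u:=(x+1)w$ and $v:=-(y+1)w$, and send $(a_1,b_1,a_2,b_2)$ to $(x,u,y,v)$. These elements generate $\Gamma$. The product of the commutators of their lifts is
\begin{align*}
T(xu)T(-u)\,T(yv)T(-v)&=\psi(2\langle w,xw\rangle)T(-2w)\,\psi(2\langle w,yw\rangle)T(2w)\\
&=\psi(2\langle w,(x+y)w\rangle).
\end{align*}
This is a scalar, so the relation holds in $\Gamma$, and the scalar is $\kappa$. The matrix $x+y$ has trace $0$ and square $-2$. Hence $2\langle w,(x+y)w\rangle$ is a non-degenerate binary quadratic form over $\mathbb{F}_\ell$, and it takes every non-zero value.
\end{proof}

\begin{theorem}\label{theorem-equidimensional}
Let $p\neq2,3$ and $p\nmid\frac rm$. Then $Z^{s,r,d}(m)$ is equidimensional iff every prime factor of $\frac rm$ divides $m$ and does not divide $d$.
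\end{theorem}

\begin{proof}
By Theorem \ref{theorem-prime-to-p}, equidimensionality means that no primitive $m$-admissible datum has $e>1$. If the condition on the primes holds, then $m\delta\equiv d\pmod e$ has no solution for any divisor $e>1$ of $\frac rm$.

If the condition fails for a prime $\ell\mid\frac rm$, then $m\delta\equiv d\pmod \ell$ has a solution $\delta$. Take a cyclic cover $X\to C$ of degree $\frac r{m\ell}$. Then $\Pi_X$ is an open subgroup of $\Pi_C$, and Lemma \ref{lemma-primitive} provides a primitive $m$-admissible datum with $e=\ell$.
\end{proof}

\begin{remark}
Some restriction on $p$ is needed. For $p=3$, a finite subgroup of $\PGL_2(k)$ of order prime to $p$ is cyclic or dihedral. In that case $Z^{s,2,d}(1)$ is equidimensional.
\end{remark}

\section{Decomposition on all \'etale covers}

In this section $p>0$. By Lemma \ref{lemma-datum}, every stable bundle has the form $f_*(E\otimes F)$. Once all covers are allowed, the factor $F$ runs through a dense subset of its own moduli space. This accounts for the term $e^2-1$ in Theorem \ref{thmx-etale}. We first count the parameters of a tensor product and then prove the density.

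\begin{definition}
A bundle is \emph{\'etale stable} if it is stable on every cover. It is \emph{projectively trivializable} if its projectivization becomes trivial on some cover. We write $\Zet(m)$ for the set of $V\in M^{s,r,d}_C$ whose minimal decomposition type over all Galois covers is $m$.
\end{definition}

Let $F$ be stable and suppose that $\mathbb{P}(F)$ becomes trivial on a Galois cover with group $H$. Then Lemma \ref{lemma-datum}, with $m=n=1$, shows that $F$ is associated with an irreducible projective representation of $H$.

\subsection{Tensor products}

\begin{lemma}\label{lemma-degree}
Let $X$ be a curve, $e\geq1$ and $\delta\in\mathbb{Z}$.
\begin{enumerate}[(i)]
\item If a bundle of rank $e$ and degree $\delta$ on $X$ is associated with a projective representation, then $e_p\mid\delta$.
\item If $e_p\mid\delta$, then there is a bundle $F_0$ of rank $e$ and degree $\delta$ on $X$ such that $\cEnd(F_0)$ is a direct sum of line bundles of order dividing $e':=e/e_p$.
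\end{enumerate}
\end{lemma}

\begin{proof}
(i): Choose the lifts $\tilde\rho(\sigma)$ in $\SL(Q)$. Their cocycle has values in $\mu_e(k)=\mu_{e'}(k)$. So $L^{\otimes e'}$ descends to a line bundle $N$ on $X$, and $\delta=e_p\deg N$.

(ii): Let $S$ be the cyclic shift on $k^{e'}$. Let $T=\mathrm{diag}(1,\zeta,\dots,\zeta^{e'-1})$ for a primitive $e'$-th root of unity $\zeta$. The representations $a_1\mapsto S$, $b_1\mapsto T^j$ realize all values of $\kappa$. By Lemma \ref{lemma-kappa}, one of them has an associated bundle $F$ of degree $\delta/e_p$. Its image in $\PGL_{e'}(k)$ is abelian of exponent dividing $e'$, and so acts diagonalizably on $\End(k^{e'})$. Take $F_0:=F^{\oplus e_p}$.
\end{proof}

\begin{lemma}\label{lemma-tensor}
Let $e_p\mid\delta$. Let $\Omega\subseteq M^{s,m,a}_X\times M^{s,e,\delta}_X$ be a non-empty open set on which $E\otimes F$ is stable. Then the image of $\Omega$ under $(E,F)\mapsto E\otimes F$ has dimension $(m^2+e^2-1)(g_X-1)+1$.
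\end{lemma}

\begin{proof}
The asserted dimension is $\dim\Omega-g_X$. It is an upper bound, because the morphism is constant on the $g_X$-dimensional orbits $\{(E\otimes N,F\otimes N^{-1})\mid N\in\Pic^0_X\}$.

For the lower bound put $\ad E:=\cEnd(E)/\cO_X$. There is an exact sequence
\[
0\to\cO_X\to\cEnd(E)\oplus\cEnd(F)\to\cEnd(E\otimes F)\to\ad E\otimes\ad F\to0 .
\]
On $H^1$ the middle map induces the differential of the tensor product. If $H^0(\ad E\otimes\ad F)=0$, then the kernel of the differential is a quotient of $H^1(\cO_X)$, and the lower bound follows. This vanishing is an open condition, and the stack of bundles of given rank and degree is irreducible. So it suffices to find one pair for which it holds, stable or not.

Take $F=F_0$ from Lemma \ref{lemma-degree}. Then $\ad F_0$ is a direct sum of line bundles $N$ of degree $0$. Choose line bundles $L_1,\dots,L_m$ whose degrees are non-decreasing, differ by at most $1$, and add up to $a$. As $g_X\geq2$, a general choice satisfies $H^0(L_i\otimes L_j^{-1}\otimes N)=0$ for all $i\neq j$ and all summands $N$.

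By Riemann--Roch, $\mathrm{Ext}^1(L_{i+1},L_i)\neq0$. Since $\mathrm{Ext}^2$ vanishes on $X$, we can build a bundle $E$ with a flag $E_\bullet$ such that $E_i/E_{i-1}=L_i$ and no extension $E_{i+1}/E_{i-1}$ splits.

Let $\mathfrak{b}\subseteq\ad E$ be the image of the endomorphisms preserving the flag. Both $\ad E/\mathfrak{b}$ and the kernel of the diagonal map $\mathfrak{b}\to\cO_X^m/\cO_X$ are filtered by line bundles $L_i\otimes L_j^{-1}$ with $i\neq j$. Therefore
\[
H^0(\ad E\otimes N)=H^0(\mathfrak{b}\otimes N)\hookrightarrow H^0(N)\otimes(k^m/k).
\]
This vanishes unless $N=\cO_X$. In that case, a section with image $(t_1,\dots,t_m)$ lifts to a flag-preserving endomorphism of $E$ with diagonal entries $t_i$. If $t_i\neq t_{i+1}$, it would split $E_{i+1}/E_{i-1}$. So all $t_i$ agree and the section is zero.
\end{proof}

\subsection{Frobenius}

We need the density theorem of Ducrohet and Mehta in non-zero degree. The first step is the dominance of Frobenius pullback. In degree $0$ this is \cite[Theorem A.6]{oss}, see also \cite{ms} for ordinary curves. A statement for all degrees appears in the preprint of Cao and Su \cite{cs}. We include a proof of the case we use. It relies on the familiar degeneration of connections to Higgs fields, compare \cite{lp}.

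\begin{lemma}\label{lemma-frobenius}
Let $X$ be a curve and $e_p\mid\delta$. Then a general bundle of rank $e$ and degree $p\delta$ on $X$ is a pullback under the relative Frobenius $\Fr:X\to X^{(p)}$.
\end{lemma}

\begin{proof}
\emph{Step 1: a general curve.} The cyclic prime to $p$ covers of the geometric generic curve are ordinary, by Nakajima \cite{nak} and Zhang \cite{zhang}. So for $X$ in a dense open subset of the moduli stack of curves, all cyclic covers $Y\to X$ of degree dividing $e'=e/e_p$ are ordinary.

Let $N$ be a line bundle on $X^{(p)}$ of order dividing $e'$. The map $H^1(N)\to H^1(\Fr^*N)$ is a direct summand of $H^1(\cO_{Y^{(p)}})\to H^1(\cO_Y)$ for such a $Y$, and so it is bijective. Hence $\Fr^*$ is bijective on first order deformations of the bundle $F_0$ on $X^{(p)}$ given by Lemma \ref{lemma-degree}. As a morphism between smooth irreducible stacks of bundles, $\Fr^*$ is therefore smooth at $F_0$ and dominant.

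\emph{Step 2: very stable bundles.} On any curve, a general bundle $E$ has no non-zero nilpotent $\theta:E\to E\otimes\omega_X$. This is due to Laumon \cite{laumon}. We recall the dimension count, which works in every characteristic.

For stable $E$, the flag of kernels of the powers of $\theta$ has finitely many possible numerical types. Let $\mathfrak{p}\subseteq\cEnd(E)$ be the endomorphisms preserving this flag, and $\mathfrak{n}$ those acting by zero on its graded pieces. At the generic point the centralizer of $\theta$ lies in $\mathfrak{p}$ and has dimension $\rk\mathfrak{p}-\rk\mathfrak{n}$. So
\[
[\,\cdot\,,\theta]:\mathfrak{p}\to\mathfrak{n}\otimes\omega_X
\]
is generically surjective, and this complex has $\mathbb{H}^2=0$. The complex controls the deformations of the triple consisting of $E$, the flag, and $\theta\in H^0(\mathfrak{n}\otimes\omega_X)$. At such a point the stack of triples is thus smooth of dimension
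\[
-\chi(\mathfrak{p})+\chi(\mathfrak{n}\otimes\omega_X)=-\chi(\mathfrak{p})-\chi(\cEnd(E)/\mathfrak{p})=-\chi(\cEnd(E)).
\]
This is the dimension of the stack of bundles. The forgetful morphism is representable, and rescaling $\theta\neq0$ shows that its fibres have positive dimension. So these triples do not dominate the stack of bundles.

\emph{Step 3: specialization.} By Cartier descent \cite[Theorem 5.1]{katz}, a bundle is a Frobenius pullback iff it has a connection with vanishing $p$-curvature. Consider the smooth irreducible stack of pairs consisting of a curve of genus $g_X$ and a stable bundle of rank $e$ and degree $p\delta$. On it this condition is constructible. By Step 1 it holds on a dense open substack.

Let $X$ be arbitrary and let $E$ be a stable bundle as in Step 2. Choose a deformation $(\mathcal{X},\mathcal{E})$ over $k[[t]]$ whose generic fibre lies in this open substack. After a finite extension of $k[[t]]$, the generic fibre has a connection $\nabla$ with vanishing $p$-curvature. Let $b\geq0$ be minimal such that $t^b\nabla$ maps $\mathcal{E}$ to $\mathcal{E}\otimes\omega_{\mathcal{X}/k[[t]]}$.

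Suppose that $b>0$. Then $t^b\nabla$ reduces to a non-zero $\cO_X$-linear map $\theta:E\to E\otimes\omega_X$. For a local \'etale coordinate $z$ we have $\partial_z^p=0$, and hence $(t^b\nabla_{\partial_z})^p=0$. So $\theta$ is nilpotent, a contradiction. Thus $b=0$, and $\nabla$ reduces to a connection on $E$ with vanishing $p$-curvature.
\end{proof}

The proof of the next lemma follows the method of \cite{dm}.

\begin{lemma}\label{lemma-density}
If $e_p\mid\delta$, then the projectively trivializable bundles are dense in $M^{s,e,\delta}_X$.
\end{lemma}

\begin{proof}
First let $k=\Fbar$. Choose a power $q$ of $p$ such that $e\mid(q-1)\delta$, and such that $X$ and a point $x\in X$ are defined over $\mathbb{F}_q$. The absolute $q$-Frobenius of $X$ is the product of two commuting maps: the $k$-linear Frobenius $\phi$ and the automorphism $\gamma$ induced by the $q$-th power map of $k$. The $k$-linear Frobenius of $M:=M^{s,e,\delta}_X$ acts on points by $\gamma^*$. By repeated use of Lemma \ref{lemma-frobenius},
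\[
v(F):=\phi^*F\otimes\cO_X\big(-\tfrac{(q-1)\delta}{e}x\big)
\]
defines a dominant rational self-map of $M$.

We apply Hrushovski's theorem \cite[Theorem 0.1, Corollary 0.2]{var}: for a dominant rational self-map of a variety over $\Fbar$ that is defined over $\mathbb{F}_q$, the points where the map agrees with some power of the Frobenius are dense. So for a dense set of $F$, the $\PGL_e$-torsor $P$ of $F$ satisfies $\phi^*P\cong(\gamma^j)^*P$ for some $j$.

As $P$ is defined over a finite field, $(\gamma^N)^*P\cong P$ for some $N\geq1$. Then also $(\phi^N)^*P\cong P$. So $P$ is isomorphic to its pullback under the absolute $q^N$-Frobenius. By Lang's theorem, the local sections of $P$ compatible with such an isomorphism form a $\PGL_e(\mathbb{F}_{q^N})$-torsor over $X$, as in \cite{ls}. This finite torsor induces $P$, so $F$ is projectively trivializable.

Now let $k$ be arbitrary. The morphism from the stack of bundles to the stack of $\PGL_e$-torsors is smooth. So a non-empty open subset of $M$ has an open image $\mathcal{U}$, and it suffices to find a point of $\mathcal{U}$ that becomes trivial on a cover. Spread out $X$ and $\mathcal{U}$ over a finitely generated $\Fbar$-algebra $A\subseteq k$. Choose a closed point $s$ over which the curve is smooth and $\mathcal{U}_s$ is non-empty.

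By the first part, $\mathcal{U}_s$ contains a torsor induced from a torsor under a finite subgroup of $\PGL_e(\Fbar)$. By properness, this finite \'etale torsor lifts over the henselization $A_s^h$. All fibres of the induced $\PGL_e$-torsor lie in $\mathcal{U}$, since $\mathcal{U}$ is open. Extending $A\to k$ to $A^h_s\to k$ gives the required point.
\end{proof}

\subsection{The dimension formula}

For $m\mid r$ let $\mathcal{T}_m$ be the set of triples $t=(f,e,\delta)$, where $f:X\to C$ is a cover of some degree $n$, taken up to isomorphism, and
\[
mne=r,\qquad 0\leq\delta<e,\qquad e_p\mid\delta,\qquad a:=\frac{d-m\delta}{e}\in\mathbb{Z}.
\]
This set is finite, since the fundamental group of $C$ is topologically finitely generated. Let $\Omega_t\subseteq M^{s,m,a}_X\times M^{s,e,\delta}_X$ be the open set where $f_*(E\otimes F)$ is stable. Let $Y_t$ be the closure of its image in $M^{s,r,d}_C$.

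\begin{lemma}\label{lemma-Y}
We have the following:
\begin{enumerate}[(i)]
\item Let $\pi$ be a Galois cover and $mne=r$. Then $Z^{s,r,d}(n,e,\pi)$ lies in the union of the $Y_t$ with $t\in\mathcal{T}_m$ and $\deg f=n$.
\item Let $t\in\mathcal{T}_m$ and let $F\in M^{s,e,\delta}_X$ be projectively trivializable. There is a dense open $U\subseteq M^{s,m,a}_X$ with $U\times\{F\}\subseteq\Omega_t$, such that $f_*(E\otimes F)\in\Zet(m)$ for every \'etale stable $E\in U$.
\item $Y_t$ is irreducible of dimension $n(m^2+e^2-1)(g_C-1)+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): Write $V\cong f_*(E\otimes F)$ as in Lemma \ref{lemma-datum}, with $0\leq\deg F<e$. Since $V$ is stable, so is $F$. By Lemma \ref{lemma-degree} (i), $e_p\mid\deg F$.

(ii): Choose a Galois cover $D\to C$ dominating $X$ on which $\mathbb{P}(F)$ is trivial. Then $F$ is associated with an irreducible projective representation $\rho$ of $H:=\mathrm{Gal}(D/X)$, and $\tau=(H,\rho)$ is $m$-admissible. Take $U:=U_\tau$ and apply Lemma \ref{lemma-family}. If $E$ is \'etale stable, then \eqref{equation-pullback} is a direct sum of \'etale stable bundles of rank $m$.

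(iii): By (ii) and Lemma \ref{lemma-density}, $\Omega_t$ is non-empty. Now apply Lemma \ref{lemma-tensor} and the finiteness of $f_*$.
\end{proof}

\begin{corollary}\label{corollary-open}
Outside a closed subset of $M^{s,r,d}_C$ of codimension at least $2$, every bundle is \'etale stable or projectively trivializable. The \'etale stable bundles contain a dense open subset iff $r_p\nmid d$.
\end{corollary}

\begin{proof}
A bundle that is neither has, on some Galois cover, invariants with $n\geq2$, or with $n=1$ and $m,e\geq2$. By Lemma \ref{lemma-Y} it lies in a corresponding $Y_t$. In the first case $n(m^2+e^2-1)\leq r^2/2$. In the second case $r^2-(m^2+e^2-1)=(m^2-1)(e^2-1)\geq9$. This proves the first claim. The second follows from it by Lemma \ref{lemma-degree} (i) and Lemma \ref{lemma-density}.
\end{proof}

It remains to find enough \'etale stable bundles. Over an uncountable field a very general bundle will do, but countable fields need an argument.

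\begin{lemma}\label{lemma-etale-stable}
If $k\neq\Fbar$ or $m=1$, then the \'etale stable bundles are dense in $M^{s,m,a}_X$.
\end{lemma}

\begin{proof}
Let $m\geq2$. By Corollary \ref{corollary-open} we may assume $m_p\mid a$, and it suffices to show that the bundles which are not projectively trivializable are dense. This property is invariant under twists. So we may fix the determinant to be $\cO_X(ax)$ for a point $x\in X$.

An irreducible projective representation of a finite group can be realized over a finite field. Hence, if $E$ is stable and projectively trivializable, then $\mathbb{P}(E)$ is periodic under pullback by the absolute Frobenius. In particular, all Frobenius pullbacks of $E$ are stable.

As $k\neq\Fbar$, the pair $(X,x)$ has a smooth projective model over a regular finitely generated $\Fbar$-subalgebra of $k$ of positive dimension. Extend the valuation of a height one prime to a real valuation of $k$. Its valuation ring $(R,\mathfrak{m})$ is strictly henselian with algebraically closed residue field. Let $\mathcal{M}$ be the moduli scheme over $R$ of stable bundles of rank $m$ and determinant $\cO(ax)$. It is smooth and separated, with irreducible fibres of positive dimension. Its $R$-points are represented by bundles on $X_R$.

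By Lemma \ref{lemma-density}, the special fibre contains a projectively trivializable bundle $E_0$. \'Etale coordinates at $E_0$ identify the set $S\subseteq\mathcal{M}(R)\subseteq\mathcal{M}(k)$ of its lifts with a product of copies of $\mathfrak{m}$. So $S$ is Zariski dense in $\mathcal{M}_k$. It suffices to show that only finitely many members of $S$ have a projectively trivializable generic fibre.

Let $E$ and $E'$ be two such members. They are isomorphic modulo some $t\in\mathfrak{m}$. Choose a power $q>1$ of $p$ with $m\mid(q-1)a$. Let $\Psi$ be pullback by the absolute $q$-Frobenius of $X_R$, followed by the twist by $\cO(-\frac{(q-1)a}{m}x)$. Since the Frobenius pullbacks of $E_0$ are stable, all $\Psi^jE$ and $\Psi^jE'$ lie in $\mathcal{M}(R)$. The $q$-Frobenius of $X_{R/t^q}$ factors through $X_{R/t}$, so by induction
\[
\Psi^jE\equiv\Psi^jE'\pmod{t^{q^j}}.
\]
Both sequences take finitely many values, because the projectivizations of their generic fibres are periodic and their determinants are fixed. As $\bigcap_it^iR=0$, it follows that $\Psi^jE=\Psi^jE'$ for large $j$. Periodicity now gives $\mathbb{P}(E_k)\cong\mathbb{P}(E'_k)$. So $E'_k$ is one of the finitely many twists of $E_k$ by an $m$-torsion line bundle.
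\end{proof}

\begin{theorem}\label{theorem-etale}
Let $p>0$ and $m\mid r$. Then
\[
\overline{\Zet(m)}\subseteq\bigcup_{t\in\mathcal{T}_m}Y_t ,
\]
with equality if $k\neq\Fbar$ or $m=1$. The right hand side has dimension
\[
\max_{(n,e)}\ n(m^2+e^2-1)(g_C-1)+1 ,
\]
where $mne=r$, the curve $C$ has a cover of degree $n$, and $\gcd(e,me_p)\mid d$. It is empty iff there is no such pair.
\end{theorem}

\begin{proof}
The inclusion is Lemma \ref{lemma-Y} (i). Assume that $k\neq\Fbar$ or $m=1$, and let $t\in\mathcal{T}_m$. Consider the set of $(E,F)\in\Omega_t$ with $f_*(E\otimes F)\in\Zet(m)$. By Lemmas \ref{lemma-Y} (ii) and \ref{lemma-etale-stable}, it is dense in $M^{s,m,a}_X\times\{F\}$ for every projectively trivializable $F$. These $F$ are dense by Lemma \ref{lemma-density}. So the set is dense in $\Omega_t$, and $Y_t\subseteq\overline{\Zet(m)}$.

The congruence $m\delta\equiv d\pmod e$ has a solution divisible by $e_p$ iff $\gcd(e,me_p)\mid d$. The remaining claims now follow from Lemma \ref{lemma-Y} (iii).
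\end{proof}

\begin{remark}
Put $s:=\frac rm$. The curve $C$ has a cyclic cover of degree $s$ if $p\nmid s$ or if its $p$-rank is positive. Assume that one of these holds. The coefficient $n(m^2-1)+s^2/n$ in Theorem \ref{theorem-etale} is convex in $n$. Its values at $n=s$ and $n=1$ are $rm$ and $m^2+s^2-1$, and their difference is $(s-1)(m^2-s-1)$. So the maximal coefficient is $rm$ for every $d$ if $m^3>r$, and it is $m^2+s^2-1$ if $m^3\leq r$ and $s\mid d$.
\end{remark}

\end{document}
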